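\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{A short proof of the invariance principle\\ for biased Bootstrap Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from a row of independent biased signs, a cellular automaton rule produces further
rows above and below it. Collevecchio, Hamza and Liu proved that the partial sums of $2K+1$
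such rows, centred and re-scaled, converge jointly to a Brownian motion with an explicit
covariance matrix.

We give a short proof of their theorem. Row $k$ is encoded by the power series $(1+z)^{-k}$
modulo 2, and each covariance is found by counting the non-zero coefficients of one series.
The same encoding gives an explicit martingale within a bounded distance of the centred walk,
as well as the law of large numbers for its quadratic variation. The classical invariance
principle for martingales with bounded increments then applies.
\end{abstract}

\section{Introduction}

We are concerned with the scaling limit of a family of walks that share a single source of
randomness. Row 0 of an array consists of independent signs, each equal to $+1$ with
probability $p\in(0,1)$. The partial products of a row form the row below it, and the products
of its neighbouring entries form the row above it. Summing along the rows $-K,\ldots,K$ gives
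the Bootstrap Random Walk.

When $p=1/2$ this walk is a martingale, and its components converge to independent Brownian
motions \cite{CHS}. A bias destroys the martingale property. Collevecchio, Hamza and Liu
\cite{CHL} showed that a Brownian limit exists nonetheless, and that the two directions behave
differently: the upward components stay correlated, while the downward ones become independent.
Their proof regards the columns of the array as a Markov chain on $\{-1,1\}^{2K+1}$. They prove
irreducibility, find the stationary law and its marginals, and invoke the functional central
limit theorem for Markov chains \cite{MT}. They then construct excursions to show that the
variance is positive, and compute the covariances with three lemmas based on Lucas' theorem.

The proof given here needs no Markov chain, no stationary law, no positivity of the variance
and no appeal to Lucas' theorem. We enlarge the family of rows to all products of the original
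signs along an eventually periodic pattern. Such products can be multiplied and conditioned by
inspection, and their linear span is stable under both operations. One decomposition therefore
handles both the walk and its quadratic variation. The contrast between the two directions also
gets a simple explanation: $(1+z)^{-k}$ has a pole at $z=1$ exactly when $k\geq1$, and poles of
different orders cannot cancel.

Section \ref{sec:model} contains the definitions, the statements and a discussion of earlier
work. Section \ref{sec:series} sets up the power series, and Section \ref{sec:ip} completes the
proof of the invariance principle. The Appendix is not used in that proof. It recovers two other
results of \cite{CHL}, the non-degeneracy of the limit and the recurrence properties of the walk.

\section{Model set-up and main results}\label{sec:model}

\subsection{The model}

Fix $p\in(0,1)$ and an integer $K\geq1$, and put $r=2p-1$. Throughout, $r^0=1$ (even when
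$r=0$), $r^\infty=0$, empty sums are 0 and empty products are 1. Let $\xi_1,\xi_2,\ldots$ be
independent $\{-1,1\}$-valued random variables with mean $r$. The array is defined by
\begin{equation}\label{rule}
\eta_{0,n}=\xi_n,\qquad \eta_{k,0}=1,\qquad \eta_{k-1,n}=\eta_{k,n-1}\,\eta_{k,n}
\qquad(k\in\Z,\ n\geq1).
\end{equation}
The last relation determines the upward rows, $k<0$. In the equivalent form
$\eta_{k,n}=\prod_{m=1}^n\eta_{k-1,m}$ it determines the downward rows, $k>0$. The walk attached
to row $k$ is $S^{(k)}_n=\sum_{m=1}^n\eta_{k,m}$.

\subsection{The main results}

Both theorems below are due to Collevecchio, Hamza and Liu, and are numbered as in the arXiv
version of \cite{CHL}. Our subject is the second; we shall deduce the first from it.

\begin{Theorem}\label{rec}
\begin{enumerate}
\item If $k\leq0$ and $p\neq1/2$, then $S^{(k)}$ almost surely has only finitely many zeros.
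\item If $1\leq k_1<\cdots<k_d\leq K$, then the number of visits of
$(S^{(k_1)},\ldots,S^{(k_d)})$ to the origin is almost surely infinite when $d\leq2$, and almost
surely finite when $d\geq3$.
\end{enumerate}
\end{Theorem}

For the invariance principle we keep the notation of \cite{CHL}. Let $\theta(k)$ be the sum of
the binary digits of $k\geq0$, and let $\kappa(h)$ be the exponent of 2 in $h\geq1$. For
$k\geq1$, let $\omega_{k,h}$ be the number of $j\in\{0,\ldots,h-1\}$ such that
$\binom{k+j-1}{j}$ is odd. For $k,\ell,h\geq0$, set $\beta_{k,j}=\binom kj\bmod2$ and
\[
B(k,\ell)=\#\{j:\beta_{k,j}\neq\beta_{\ell,j}\},\qquad
\B(k,\ell,h)=2^{\theta(k)}+2^{\theta(\ell)}
-2\sum_{j=0}^{k\wedge(\ell-h)}\beta_{k,j}\beta_{\ell,h+j}.
\]
Let $\mu(k)=r^{2^{\theta(-k)}}$ for $k\leq0$ and $\mu(k)=0$ for $k\geq1$. For
$-K\leq k,\ell\leq K$, let
\[
\Sigma(k,\ell)=
\begin{cases}
\displaystyle r^{B(-k,-\ell)}+\sum_{h=1}^{-\ell}r^{\B(-k,-\ell,h)}
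+\sum_{h=1}^{-k}r^{\B(-\ell,-k,h)}&\\
\qquad-\,(1-k-\ell)\mu(k)\mu(\ell)& k,\ell\leq0,\\[6pt]
\displaystyle 1+2\sum_{h\geq1:\ k\leq2^{\kappa(h)}}r^{\omega_{k,h}}& k=\ell\geq1,\\[6pt]
0&\text{otherwise.}
\end{cases}
\]
Finally, introduce the column vectors $Y_n=(\eta_{k,n}-\mu(k))_{-K\leq k\leq K}$ and
\[
U_n(t)=\frac1{\sqrt n}\Bigg(\sum_{m=1}^{\floor{nt}}Y_m+(nt-\floor{nt})Y_{\floor{nt}+1}\Bigg),
\qquad t\in[0,1].
\]

\begin{Theorem}\label{main}
The process $U_n$ converges weakly in $C([0,1],\R^{2K+1})$ to a Brownian motion with covariance
matrix $\Sigma$. In particular, its components $0,\ldots,K$ converge jointly to independent
Brownian motions.\footnote{This is what ``standard Brownian motion'' means in \cite{CHL}. The
variances need not equal 1.}
\end{Theorem}

\subsection{Literature review}

\subsubsection{Bootstrap random walks}
The model was introduced by Collevecchio, Hamza and Shi \cite{CHS}, who expressed $\eta_{k,n}$
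as a product of the $\xi_m$ with binomial exponents. Equation \eqref{rows} below is the
generating function form of their formula. The closest earlier work is \cite{CHL}, where
expectations of such products are also evaluated by counting factors. It contains the only
previous proof of Theorem \ref{main} that we know of. The later papers \cite{CHSW,HT} allow much
more general rules, for symmetric signs.

\subsubsection{Additive cellular automata}
The representation of an additive rule as multiplication by a polynomial is classical; see
Martin, Odlyzko and Wolfram \cite{MOW}. The mean of a product of independent signs decays
geometrically in the number of factors, and this fact underlies the harmonic analysis of such
automata by Lind \cite{Lind} and by Pivato and Yassawi \cite{PY}. Those authors let the number
of iterations tend to infinity, whereas we sum along a fixed set of rows.

\subsubsection{Martingale approximation}
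The decomposition in Proposition \ref{decomp} is Gordin's \cite{Gordin}. It also lies behind
the Markov chain theorem in \cite{MT}, and Engl\"ander, Volkov and Wang \cite{EVW} use martingale
approximation for coin-turning walks, of which $S^{(1)}$ is the homogeneous case. What we add is
the choice of an algebra in which the decomposition is a finite sum, and the computation of
$\Sigma$ from the pole at $z=1$.

\section{A power series set-up}\label{sec:series}

All power series have coefficients in $\F_2$. For $f=\sum_{j\geq0}c_jz^j$, let $|f|\leq\infty$
be the number of non-zero coefficients, let $|f|_h$ be the number of those with $j<h$, and let
$T^hf=\sum_{j\geq0}c_{h+j}z^j$. Define
\[
\chi_n(f)=\prod_{0\leq j<n:\ c_j=1}\xi_{n-j},\qquad n\in\Z.
\]
Write $\E_n$ for conditional expectation given $\xi_1,\ldots,\xi_n$. Since the $\xi_m$ are
independent and $\xi_m^2=1$, we have, for $h\geq0$,
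\begin{gather}
\chi_n(f)\chi_n(g)=\chi_n(f+g),\qquad \chi_{n-h}(f)=\chi_n(z^hf),\label{mult}\\
\E_n[\chi_{n+h}(f)]=r^{|f|_h}\chi_n(T^hf)\qquad(n\geq0).\label{cond}
\end{gather}

Let $\A$ be the real linear span of the processes $\chi(f)=(\chi_n(f))_n$, where $f$ runs over
the series whose coefficients are eventually periodic. Its elements are bounded and adapted, and
it contains the constant $\chi(0)=1$. By \eqref{mult}, $\A$ is closed under products and under
the delay $(Z_n)_n\mapsto(Z_{n-1})_n$. By \eqref{cond} with $n=0$, the limit
$\av Z=\lim_{n\to\infty}\E[Z_n]$ exists for every $Z\in\A$, and
\begin{equation}\label{mean}
\av{\chi(f)}=r^{|f|},\quad\text{which is 0 unless $f$ is a polynomial.}
\end{equation}

By \eqref{mult}, $\chi_n((1+z)f)=\chi_{n-1}(f)\chi_n(f)$. Hence the array $\chi_n((1+z)^{-k})$
satisfies \eqref{rule}, and so
\begin{equation}\label{rows}
\eta_{k,n}=\chi_n\big((1+z)^{-k}\big).
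\end{equation}
The only arithmetic we need is that $(1+z)^q=1+z^q$ when $q$ is a power of 2. For $m\geq0$ it
shows that $(1+z)^m$ is a product of $\theta(m)$ distinct factors $1+z^{2^i}$, so that
$|(1+z)^m|=2^{\theta(m)}$. For $1\leq k\leq q$ it gives
\begin{equation}\label{period}
(1+z)^{-k}=(1+z)^{q-k}(1+z^q+z^{2q}+\cdots),
\end{equation}
a non-zero series with period $q$. Thus every row belongs to $\A$, and
$\E[\eta_{k,n}]\to\mu(k)$ by \eqref{mean}.

We first identify the matrix $\Sigma$.

\begin{Prop}\label{cov}
The limits $C_h=\lim_{n}\E[Y_nY_{n+h}^\top]$, $h\geq0$, exist, and
$\Sigma=C_0+\sum_{h\geq1}(C_h+C_h^\top)$.
\end{Prop}

\begin{proof}
By \eqref{mult} and \eqref{rows}, $\eta_{k,n}\eta_{\ell,n+h}=\chi_{n+h}(g)$ with $g$ as below.
So \eqref{mean} gives
\[
C_h(k,\ell)=r^{|g|}-\mu(k)\mu(\ell),\qquad g=z^h(1+z)^{-k}+(1+z)^{-\ell}.
\]

Suppose $k,\ell\leq0$. Then $g$ is a sum of two polynomials with $2^{\theta(-k)}$ and
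$2^{\theta(-\ell)}$ terms, whose common terms cancel. Hence $|g|=\B(-k,-\ell,h)$, and for $h=0$
this count is also $B(-k,-\ell)$. For $h>-\ell$ there are no common terms, so $C_h(k,\ell)=0$.

Suppose $k=\ell\geq1$, so that $g=(1+z^h)/(1+z)^k$. Clearly $C_0(k,k)=1$. If
$h=2^{\kappa(h)}u\geq1$, then $1+z^h=(1+z^u)^{2^{\kappa(h)}}$, and 1 is a simple root of $1+z^u$
because $u$ is odd. So $g$ is a polynomial exactly when $k\leq2^{\kappa(h)}$. In that case it has
degree less than $h$ and agrees modulo $z^h$ with $(1+z)^{-k}=\sum_j\binom{k+j-1}{j}z^j$, whence
$C_h(k,k)=r^{\omega_{k,h}}$. Otherwise $C_h(k,k)=0$.

In the remaining case $k\neq\ell$ and $k\vee\ell\geq1$. Then $g$ has a pole of order $k\vee\ell$
at $z=1$, and $\mu(k)\mu(\ell)=0$. So $C_h(k,\ell)=0$ for all $h$.

Summing over $h$ gives the three cases in the definition of $\Sigma$.
\end{proof}

Next we show that Gordin's decomposition can be carried out without leaving $\A$.

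\begin{Prop}\label{decomp}
Let $Z\in\A$. There is $R\in\A$ such that, for $n\geq0$,
\begin{equation}\label{R}
R_n=\sum_{h\geq1}\E_n\big[Z_{n+h}-\av Z\big],
\end{equation}
the convergence being uniform in $n$ and over the sample space. The process
\begin{equation}\label{D}
D_n=Z_n-\av Z+R_n-R_{n-1}
\end{equation}
belongs to $\A$ and satisfies $\E_{n-1}[D_n]=0$ for $n\geq1$. Moreover, almost surely,
\begin{equation}\label{lln}
\frac1n\sum_{m=1}^nZ_m\longrightarrow\av Z.
\end{equation}
\end{Prop}

\begin{proof}
By linearity we may take $Z=\chi(f)$. By \eqref{cond}, the $h$-th term of \eqref{R} is
$r^{|f|_h}\chi_n(T^hf)-r^{|f|}$. If $f$ is a polynomial, this vanishes for all large $h$.
Otherwise $r^{|f|}=0$, and eventual periodicity has two consequences: $|f|_h$ grows linearly, so
that $\sum_h|r|^{|f|_h}<\infty$, and $T^hf$ takes finitely many values. In both cases the series
converges uniformly to a finite linear combination of $1$ and the $\chi_n(T^hf)$, with
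coefficients independent of $n$. This defines $R\in\A$, and then $D\in\A$.

By the tower property, $\E_{n-1}[Z_n-\av Z+R_n]=R_{n-1}$, that is, $\E_{n-1}[D_n]=0$. Finally,
\begin{equation}\label{telescope}
\sum_{m=1}^n\big(Z_m-\av Z\big)=\sum_{m=1}^nD_m+R_0-R_n.
\end{equation}
This gives \eqref{lln}, because $R$ is bounded and a martingale with bounded increments is
almost surely $o(n)$.
\end{proof}

\section{The invariance principle}\label{sec:ip}

We use the martingale invariance principle in the case of bounded increments; see
\cite[Theorem 7.1.4]{EK} or \cite[Theorem 2.1(i)]{Whitt}.

\begin{Theorem}\label{mart}
Let $(D_n)_{n\geq1}$ be uniformly bounded martingale differences in $\R^d$. Suppose that
$n^{-1}\sum_{m=1}^nD_mD_m^\top$ converges in probability to a deterministic, possibly singular,
matrix $\Gamma$. Then $\big(n^{-1/2}\sum_{m=1}^{\floor{nt}}D_m\big)_t$ converges weakly, in the
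Skorokhod topology, to a Brownian motion with covariance matrix $\Gamma$.
\end{Theorem}

\subsection*{Proof of Theorem \ref{main}}

The components of $Y$ lie in $\A$, and $\av Y=0$. Applying Proposition \ref{decomp} to each of
them gives vector processes $R$ and $D$. The entries of $DD^\top$ lie in $\A$ as well, so a
second application of the proposition gives
\[
\frac1n\sum_{m=1}^nD_mD_m^\top\longrightarrow\Gamma:=\av{DD^\top}\qquad\text{almost surely.}
\]
By \eqref{telescope}, $U_n(t)$ differs from $n^{-1/2}\sum_{m=1}^{\floor{nt}}D_m$ by at most a
constant times $n^{-1/2}$, uniformly in $t$. By Theorem \ref{mart}, $U_n$ converges weakly to a
Brownian motion with covariance matrix $\Gamma$. As $U_n$ and its limit are continuous, the
convergence holds in $C([0,1],\R^{2K+1})$.

It remains to check that $\Gamma=\Sigma$. By \eqref{D}, $Y_n+R_n=D_n+R_{n-1}$, and
$\E[D_nR_{n-1}^\top]=0$. Taking second moments and letting $n\to\infty$, we get
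\[
\av{(Y+R)(Y+R)^\top}=\Gamma+\av{RR^\top}.
\]
The uniform convergence of \eqref{R} gives $\av{YR^\top}=\sum_{h\geq1}C_h$. Therefore, by
Proposition \ref{cov},
\[
\Gamma=\av{YY^\top}+\av{YR^\top}+\av{RY^\top}=C_0+\sum_{h\geq1}(C_h+C_h^\top)=\Sigma.
\]
The last assertion of the theorem holds because $\Sigma(k,\ell)=0$ for $0\leq k<\ell$. \qed

\section{Appendix}

We first simplify the downward variances and show that the limit is non-degenerate.

\begin{lemma}\label{pos}
Let $k\geq1$, let $q$ be the least power of 2 with $q\geq k$, and let
$\lambda=r^{2^{\theta(q-k)}}$. Then $\Sigma(k,k)=(1+\lambda)/(1-\lambda)$. Moreover, $\Sigma$ is
positive definite.
\end{lemma}

\begin{proof}
The condition $k\leq2^{\kappa(h)}$ means that $h=jq$ for some $j\geq1$, and
$\omega_{k,jq}=j2^{\theta(q-k)}$ by \eqref{period}. Hence
$\Sigma(k,k)=1+2\sum_{j\geq1}\lambda^j=(1+\lambda)/(1-\lambda)>0$.

Since $\Sigma$ is block diagonal, it remains to show that $a^\top\Sigma a>0$ when $a$ is
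supported on $\{-m,\ldots,0\}$ and $a_{-m}\neq0$. Let $R$ and $D$ be given by Proposition
\ref{decomp} for $Z=a^\top Y$, so that $a^\top\Sigma a=\av{D^2}$. For $n>m$, $D_n$ is a
multilinear polynomial in $\xi_{n-m},\ldots,\xi_n$ whose coefficients do not depend on $n$. By
\eqref{cond}, $R_n$ does not involve $\xi_{n-m}$, and $R_{n-1}$ does not involve $\xi_n$. So
$a_{-m}\eta_{-m,n}$ is the only term in \eqref{D} that involves both, and the polynomial is not
zero. Every sign pattern has positive probability, so $\E[D_n^2]$ is a positive constant for
$n>m$.
\end{proof}

\subsection*{Proof of Theorem \ref{rec}}

By \eqref{lln}, $S^{(k)}_n/n\to\mu(k)$ almost surely, which proves the first part.

For the second part we follow \cite{CHL} in sampling the walk at regeneration times. We use the
classical criterion \cite[Section 8, T1]{Spitzer}: a random walk on $\Z^d$ is recurrent if
$d\leq2$ and its steps are centred and square integrable, and is transient if $d\geq3$ and its
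possible steps span $\R^d$.

Let $X_n=(\eta_{1,n},\ldots,\eta_{K,n})$. By \eqref{rule},
$\eta_{k,n}=\xi_n\eta_{1,n-1}\cdots\eta_{k,n-1}$ for $k\geq1$. For either value of $\xi_n$, the
map $X_{n-1}\mapsto X_n$ is thus a bijection of $\{-1,1\}^K$. So $X$ is a finite Markov chain
that preserves the uniform law, and it has no transient state. The times
$0=\tau_0<\tau_1<\cdots$ of its visits to $X_0=(1,\ldots,1)$ cut it into i.i.d.\ excursions,
whose lengths have an exponential tail.

Put $Q_n=(S^{(k_1)}_n,\ldots,S^{(k_d)}_n)$. Then $W_j=Q_{\tau_j}$ is a random walk on $\Z^d$
with square integrable steps. They are centred, since $Q_n/n\to0$ and $\tau_j/j\to\E[\tau_1]$.
For $d\leq2$, $W$ is recurrent, and so $Q$ visits the origin infinitely often.

Let $d\geq3$. If some $a\neq0$ were orthogonal to all possible steps of $W$, we would have
\[
|a^\top Q_n|\leq\|a\|_1\max_{1\leq j\leq n}(\tau_j-\tau_{j-1})=O(\log n)
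\qquad\text{almost surely,}
\]
contrary to Theorem \ref{main} and Lemma \ref{pos}. So $W$ is transient, and its Green function
$G(x)=\sum_{j\geq0}\mathbb{P}(W_j=x)$ satisfies $G(x)\leq G(0)<\infty$. The excursion starting at
$\tau_j$ is independent of $W_j$ and distributed as the first one. Hence
\[
\E\big[\#\{n\geq0:Q_n=0\}\big]=\E\Bigg[\sum_{n=0}^{\tau_1-1}G(-Q_n)\Bigg]
\leq G(0)\,\E[\tau_1]<\infty,
\]
and $Q$ visits the origin only finitely often. \qed

\end{document}
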